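\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\spz}{\rightsquigarrow}
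\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tails}{Tails}
\renewcommand{\tilde}{\widetilde}

\title{Specializations of combinatorial types of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bozlee, Guevara and Smyth sort reduced curves by combinatorial type, a generalized dual graph recording the genus and branch conductances of each singularity, and ask which types specialize to which. For an arbitrary reduced complex curve $C$, we determine the types of all limits of curves with the same singularities as $C$. They are given by three explicit families of linear inequalities. For Gorenstein curves the criterion depends only on the type and defines a partial order, whereas on arbitrary types specialization is not transitive. We also determine which strata are nonempty, show that each of these contains an equinormalized limit of nodal curves, and identify the stable limits of the singularities of each type.
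\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stratification of the moduli space of stable curves by dual graphs comes with a rule for how the strata fit together: one stratum lies in the closure of another exactly when the second graph is a contraction of the first. Bozlee, Guevara and Smyth \cite{BGS} extended the stratification to reduced curves with arbitrary singularities, but left the rule open. They ask which strata meet the closure of a given one, and whether this relation is captured by a notion of morphism between their generalized dual graphs \cite[Section 1.2 and Remark 7.3]{BGS}. The goal of this paper is to supply the rule.

We work over $\CC$. A \textbf{curve} is connected, reduced and projective. We write $\UU_g$ for the stack of all curves of arithmetic genus $g$, and $\EE_g$ for the stack of equinormalized curves of \cite{BGS}, whose objects are families of curves together with a simultaneous normalization. Marked points add no difficulty (Remark \ref{rem:markings}), so we leave them out.

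\begin{definition}[{\cite[Section 7]{BGS}}] \label{def:type}
A \textbf{combinatorial type} $\Gamma$ is a finite connected bipartite graph with a nonempty set $K$ of \textbf{components} and a set $S$ of \textbf{singularities} as vertices, and a set $B$ of \textbf{branches} as edges. Each vertex has a genus $g(\cdot) \geq 0$, and each branch has a conductance $c(b) \geq 1$. For $s \in S$ we put $\delta(s) = g(s) + \val(s) - 1$, and we require $\delta(s) > 0$. Finally,
\[
  \delta(\Gamma) = \sum_{s \in S} \delta(s), \qquad g(\Gamma) = 1 + \sum_{v \in K} (g(v) - 1) + \delta(\Gamma).
\]
\end{definition}

In the type $\Gamma(C)$ of a curve, $g(v)$ is the geometric genus of a component, $\delta(s)$ is the delta invariant of a singular point, and $c(b)$ is the order of the conductor ideal along a branch. Let $\EE_\Gamma \subseteq \EE_g$ be the stratum of type $\Gamma$ and let $\UU_\Gamma \subseteq \UU_g(\CC)$ be its image. We write $\Gamma \spz \Gamma'$ if the closure of $\UU_\Gamma$ meets $\UU_{\Gamma'}$. This relation allows singularities to collide, and it also allows the geometric genus to drop.

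We will in fact answer a finer question. Two curves are \textbf{isosingular} if there is an isomorphism of their types under which corresponding singular points are analytically isomorphic, compatibly with the bijection of branches. We write $C \spz \Gamma'$ if the closure of the set of curves isosingular to $C$ meets $\UU_{\Gamma'}$.

The role of edge contraction is played by the following operation, read backwards.

\begin{definition} \label{def:patch}
A \textbf{patch} is a combinatorial type $\Theta$ together with a finite set of \textbf{legs}, each attached to a component, such that every component carries a leg.

Let $\Gamma'$ be a combinatorial type. Suppose that for each singularity $s$ of $\Gamma'$ we are given a patch $\Theta_s$ of genus $g(s)$ whose legs are indexed by the branches of $s$. Form an auxiliary graph $N$ whose vertices are the components of $\Gamma'$ and of all the $\Theta_s$. For each branch $i$ of $\Gamma'$, it has an edge from the component carrying the branch $i$ to the component carrying the leg $i$. The \textbf{substitution} $\Gamma'[\Theta_s]$ is the type whose singularities and branches are those of the $\Theta_s$, and whose components are the connected components of $N$. The genus of such a component is its first Betti number plus the genera of its vertices.

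A \textbf{presentation} of $\Gamma$ over $\Gamma'$ is an isomorphism $\Gamma \cong \Gamma'[\Theta_s]$.
\end{definition}

Geometrically, $\Theta_s$ describes the part of a nearby curve that shrinks to the point $s$, and its legs are the boundary circles of that part.

For a component $v$ of a patch, let $L(v)$ be its set of legs and $B(v)$ its set of branches. We write $c_i$ for the conductance in $\Gamma'$ of the branch indexing the leg $i$. Recall that an edge of a graph is a \textbf{bridge} if it lies on no cycle. For a branch $b$ of a patch, put
\[
  c^*(b) = \begin{cases} 0 & \text{if $c(b) = 1$ and $b$ is a bridge of the patch,} \\ c(b) & \text{otherwise.} \end{cases}
\]
If $\Gamma = \Gamma(C)$, each singularity $x$ of a patch is a singular point of $C$. For a set $I$ of components of the patch, let $\delta(I)$ be the sum over all $x$ of the delta invariant of the union of those branches of $x$ that are attached to $I$. We write $a_+ = \max(a,0)$.

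\begin{mainthm}[see Theorem \ref{thm:criterion} and Corollary \ref{cor:equinormalized}] \label{main:criterion}
Let $C$ be any curve and $\Gamma'$ any combinatorial type. Then $C \spz \Gamma'$ if and only if $\Gamma(C)$ has a presentation over $\Gamma'$ in which every patch satisfies the following conditions.
\begin{itemize}
  \item[\textup{(D)}] For each component $v$ that has a leg with $c_i \geq 2$,
  \[
    \sum_{i \in L(v)} (c_i - 2)_+ \ \leq\ 2g(v) - 2 + \sum_{b \in B(v)} c^*(b).
  \]
  \item[\textup{(R)}] For each component $v$ of genus $0$ lying on no cycle of the patch, and each $i \in L(v)$,
  \[
    c_i - 1 \ \leq\ \sum_{b \in B(v)} (c(b) - 1).
  \]
  \item[\textup{(S)}] For each nonempty set $I$ of components,
  \[
    \sum_{v \in I} (g(v) - 1) + \delta(I) \ <\ \sum_{v \in I} \sum_{i \in L(v)} (c_i - 1).
  \]
\end{itemize}
Moreover, $\Gamma \spz \Gamma'$ if and only if $C \spz \Gamma'$ for some $C$ of type $\Gamma$. The specializations that take place in $\EE_g$ are those in which every component of every patch has genus $0$ and exactly one leg.
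\end{mainthm}

The letters stand for degree, residue and subcurve. The singularities of $C$ are unrestricted: they need not be planar, Gorenstein or smoothable.

\begin{example} \label{ex:unibranch}
Suppose that unibranch singularities with conductances $e_1, \ldots, e_r$ and total delta invariant $\delta$ collide at one point in a family of equinormalized curves. Whatever their analytic types, the possible conductances $c$ of the limit are exactly the integers with
\[
  \delta < c \leq 1 + \sum_j (e_j - 1).
\]
For two ordinary cusps the only value is $c = 3$, so the limit is $\CC\{t^3,t^4,t^5\}$.
\end{example}

Conditions (D) and (R) involve only the two types. The same is true of (S) if each singularity of $C$ is unibranch or has genus $0$, or if each singularity of $\Gamma'$ is unibranch. For Gorenstein curves, (S) is automatic. Call a type \textbf{Gorenstein} if it is the type of a Gorenstein curve.

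\begin{mainthm}[see Theorems \ref{thm:gorenstein} and \ref{thm:order}, and Proposition \ref{prop:not_transitive}] \label{main:gorenstein}
Let $\Gamma$ and $\Gamma'$ be Gorenstein types. Then $\Gamma \spz \Gamma'$ if and only if $\Gamma$ has a presentation over $\Gamma'$ in which every patch $\Theta_s$ satisfies \textup{(R)} and the following conditions.
\begin{itemize}
  \item[\textup{(G1)}] For each component $v$, we have $\sum_{i \in L(v)} (c_i - 2) = 2g(v) - 2 + \sum_{b \in B(v)} c(b)$.
  \item[\textup{(G2)}] If $s$ is not a node, then $\Theta_s$ has no bridge of conductance $1$.
\end{itemize}
In that case $C \spz \Gamma'$ for every curve $C$ of type $\Gamma$. The relation $\spz$ is a partial order on isomorphism classes of Gorenstein types. On arbitrary types it is not transitive, even inside $\EE_3$.
\end{mainthm}

Presentations as in Theorem \ref{main:gorenstein} are closed under composition, so for Gorenstein curves they are the morphisms asked for in \cite{BGS}. The last assertion shows that no composable notion of morphism can describe $\spz$ on all types. The cause is the term $\delta(I)$ in (S), which in general depends on more than the type of $C$. Theorem \ref{main:criterion} isolates this extra information exactly. We do not classify the functions $\delta(I)$ that occur within a given type.

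Applying Theorem \ref{main:criterion} to nodal curves tells us which strata exist. A singularity of \textbf{type} $(g; c_1, \ldots, c_m)$ is one of genus $g$ with $m$ branches of conductances $c_1, \ldots, c_m$.

\begin{mainthm}[see Theorem \ref{thm:nodal}] \label{main:nodal}
The stratum $\EE_\Gamma$ is nonempty if and only if the type $(g; c_1, \ldots, c_m)$ of each singularity of $\Gamma$ satisfies
\begin{equation} \label{eq:numerical}
  g = 0 \text{ and all } c_i = 1, \quad \text{or} \quad 1 \leq g \leq \sum_i (c_i - 1) \text{ and } \sum_i (c_i - 2)_+ \leq 2g - 2.
\end{equation}
Every nonempty stratum contains a limit in $\EE_{g(\Gamma)}$ of nodal curves. In particular, it contains a smoothable curve.
\end{mainthm}

Our last result relates the strata to stable curves. Stable reduction of a smoothing replaces a singularity $x$ of genus $g \geq 1$ with $m$ branches by a stable $m$-pointed curve of genus $g$, called the tail. Following Hassett \cite{Hassett}, let $\Tails(x) \subseteq \Mbar_{g,m}$ be the set of all tails of smoothings of $x$.

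\begin{mainthm}[see Theorem \ref{thm:tails}] \label{main:tails}
Suppose that $g \geq 1$ and that $(g; c_1, \ldots, c_m)$ satisfies \eqref{eq:numerical}. The union of the sets $\Tails(x)$, over all singularities $x$ of this type, is the closure in $\Mbar_{g,m}$ of
\[
  W = \Big\{ (T, p_1, \ldots, p_m) \in M_{g,m} \ \Big|\ H^0\Big(T, \omega_T\big(-\textstyle\sum_i (c_i - 2)_+\, p_i\big)\Big) \neq 0 \Big\}.
\]
\end{mainthm}

\subsection{Strategy}

Given a deformation of a singularity, we close up the nearby fiber with one disc for each branch. This gives a projective curve $T$ with marked points $p_i$. The conductances of the central singularity leave two traces on $T$:
\begin{enumerate}[(a)]
  \item the dualizing sheaf has a section $\eta$ with $c_i - 2$ zeros near $p_i$ whenever $c_i \geq 2$;
  \item the divisor $A = \sum (c_i - 1) p_i$ is nonspecial.
\end{enumerate}
After preliminaries in Section \ref{sec:prelim}, we show in Section \ref{sec:necessity} that (a) gives (D) and (R), and that (b) gives (S).

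For the converse we must build a curve with given analytic singularities on which (a) and (b) both hold. These requirements pull in opposite directions, since (a) places the points $p_i$ in special position and (b) asks them to be general. We reconcile them in Section \ref{sec:differentials}. A theorem of Gendron and Tahar produces a pair $(T, \eta)$ satisfying (a). We then deform the pair by cutting out a disc and gluing it back along a primitive of a perturbation of $\eta$. If $A$ remained special under all such deformations, a residue computation would turn a nonconstant function of least degree into one of smaller degree. Condition (S) provides a nonconstant function to start from.

In Section \ref{sec:construction} we degenerate $T$ along a weighted pole order filtration and prove Theorems \ref{main:criterion} and \ref{main:nodal}. Property (a) bounds the conductances of the limit from below, and (b) bounds them from above. Section \ref{sec:gorenstein} treats Gorenstein types and Section \ref{sec:tails} treats stable limits. Section \ref{sec:example} works out the rule in genus two.

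\subsection{Relation to other work}

Closure relations among five strata of genus two are found in \cite[Section 9]{BGS}, using the deformation theory of simple singularities and computer algebra. Bozlee \cite{Bozlee} proved that in characteristic zero every singularity degenerates isotrivially to a smoothable one. That degeneration may lower the conductances, whereas Theorem \ref{main:nodal} finds smoothable curves inside each stratum. Isotrivial specializations of Gorenstein singularities are studied in \cite[Section 4]{TasinViviani}. Kerner \cite{Kerner} studied collisions of singular points of plane curves. That problem is different from ours, since our limits need not be planar.

The filtration in Section \ref{sec:construction} is due to Pinkham \cite{Pinkham} when there is one branch. Our weights are those used by Chen and Yu \cite{ChenYu} to attach a Gorenstein singularity to a holomorphic differential on a smooth curve with all zeros marked. In their setting $A$ is nonspecial for degree reasons. Curves with nonspecial divisors and their graded degenerations appear in work of Polishchuk \cite{Polishchuk19}.

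The link between differentials and Gorenstein singularities is also the subject of a conjecture attributed to Ranganathan and Wise, treated by Battistella and Bozlee \cite{BattistellaBozlee} and by Chen and Chen \cite{ChenChen}. These papers construct Gorenstein contractions from limits of differentials, which is close to one inclusion of Theorem \ref{main:tails} for Gorenstein types. Theorem \ref{main:tails} gives both inclusions for every type.

Our main external input is the classification of residues of differentials by Gendron and Tahar \cite{GT}. The genus zero obstruction behind (R) already appears in the work of Eisenbud and Harris on limits of Weierstrass points \cite{EH}. The regluing in Section \ref{ssec:regluing} is a Schiffer variation, and the first-order computation there is akin to the description of tangent spaces to strata of differentials on smooth curves \cite{Polishchuk06}.

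\section{Conductances, patches and families} \label{sec:prelim}

This section collects elementary facts. We identify a curve with its analytification. A \textbf{family} is a flat proper family of curves. Unless stated otherwise, its base is a disc $\Delta$ with coordinate $\eps$, which we shrink freely.

\subsection{Conductances and differentials}

Let $R$ be the local ring of a singular point $x$, and let $\tilde{R} = \prod_b \CC\{t_b\}$ be its normalization. The conductor $\prod_b t_b^{c(b)} \CC\{t_b\}$ is the largest ideal of $\tilde{R}$ contained in $R$. Hence $t_b^{c(b) - 1} \notin R$, where $t_b^j$ is understood to vanish on the other branches. The dualizing module $\omega_R$ consists of the meromorphic differentials $\theta$ on the normalization with $\sum_b \Res_b f\theta = 0$ for all $f \in R$. We have
\begin{equation} \label{eq:AK}
  \delta(x) < \sum_b c(b) \leq 2\delta(x),
\end{equation}
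with equality on the right exactly when $x$ is Gorenstein \cite[Chapter VIII]{AK}.

\begin{lemma} \label{lem:local_differential}
An element of $\omega_R$ has a pole of order at most $c(b)$ at each branch $b$. Given numbers $r_b$ with sum $0$, there is an element $\theta \in \omega_R$ with residues $r_b$ whose pole at $b$ has order exactly $c(b)$ whenever $c(b) \geq 2$.
\end{lemma}
\begin{proof}
The residue pairing identifies $\omega_R/\omega_{\tilde{R}}$ with the dual of $\tilde{R}/R$. The bound holds because $R$ contains the conductor. Since $t_b^{c(b)-1} \notin R$, the bound is attained at $b$ by some element, so a general element attains it at every branch. Every differential with at most simple poles and total residue $0$ lies in $\omega_R$. Adding one of these adjusts the residues.
\end{proof}

We will use the standard normal forms for a germ of a meromorphic differential with residue $r$. In a suitable coordinate, it is $r\,dt/t$ if the pole is simple, and $(t^{-k} + r t^{-1})\,dt$ if the pole has order $k \geq 2$. In particular, two germs with the same pole order $k \geq 1$ and the same residue differ by a change of coordinate.

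\begin{lemma} \label{lem:numerical}
The type of every singularity satisfies \eqref{eq:numerical}. A Gorenstein singularity is either a node or has $c_i \geq 2$ for all $i$.
\end{lemma}
\begin{proof}
If $g = 0$, then $R$ consists of all functions whose values on the branches agree, so all $c_i = 1$. By \eqref{eq:AK}, such a singularity is Gorenstein only if $m = 2$.

Let $g \geq 1$. The left side of \eqref{eq:AK} says that $g \leq \sum (c_i - 1)$, so $J = \{ i \mid c_i \geq 2 \}$ is nonempty. Let $R_J$ be the ring of the union of the branches in $J$. The maximal ideal of $R$ is the product of that of $R_J$ with the ideals $t_i\CC\{t_i\}$ for $i \notin J$. So $R_J$ has genus $g$ and conductances $(c_i)_{i \in J}$, and \eqref{eq:AK} for $R_J$ gives $\sum (c_i - 2)_+ \leq 2g - 2$. If $R$ is Gorenstein, then $\sum (c_i - 2) = 2g - 2$, so no $c_i$ equals $1$.
\end{proof}

\subsection{Patches}

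Let $\Gamma = \Gamma'[\Theta_s]$. Writing out the equalities $g(\Theta_s) = g(s)$ gives
\begin{equation} \label{eq:delta_drop}
  \delta(\Gamma') - \delta(\Gamma) = \sum_v \big( g(v) + \#L(v) - 1 \big),
\end{equation}
where $v$ runs over the components of all the patches. Every term on the right is nonnegative.

A \textbf{flow} on a patch is a function $b \mapsto r_b \in \CC$ on branches whose sum at each vertex is $0$. If we orient each branch from its component to its singularity, the flows are the $1$-cycles of the graph. So they are spanned by the flows supported on simple cycles, and a branch is a bridge if and only if every flow vanishes on it.

A patch is \textbf{decorated} if each of its singularities is given a germ of a curve with the prescribed genus, branches and conductances. The patches in a presentation of $\Gamma(C)$ are decorated by the singular points of $C$. Conditions (D), (R) and (S) make sense for any decorated patch with positive integers $c_i$ on its legs.

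A \textbf{realization} of a decorated patch is a curve $T$ of that type, with those singularities, together with distinct smooth points $p_i$ placed on the components as the legs prescribe. We write $T_v$ for the normalization of the component $v$, and
\begin{equation} \label{eq:divisors}
  A = \sum_i (c_i - 1)\, p_i, \qquad A^- = \sum_i (c_i - 2)_+\, p_i.
\end{equation}
A \textbf{subcurve} is a nonempty, possibly disconnected, reduced union of components.

\begin{lemma} \label{lem:S}
Let $(T, p)$ realize a decorated patch. Condition \textup{(S)} says that $\chi(\OO_Y(A)) > 0$ for every subcurve $Y \subseteq T$. It holds if $H^1(\OO_T(A)) = 0$.
\end{lemma}
\begin{proof}
If $Y$ is the union of the components in $I$, then $\chi(\OO_Y) = \sum_{v \in I} (1 - g(v)) - \delta(I)$. This gives the first claim. If $H^1(\OO_T(A))$ vanishes, so does its quotient $H^1(\OO_Y(A))$. Then $\chi(\OO_Y(A)) = h^0(\OO_Y(A)) \geq 1$.
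\end{proof}

\subsection{Closures and one-parameter families}

\begin{lemma} \label{lem:closure}
Let $Z$ be either $\UU_\Gamma$ or the set of curves isosingular to a given curve. For a curve $C'$, the following are equivalent.
\begin{enumerate}[(i)]
  \item $C'$ lies in the closure of $Z$ in $\UU_g$.
  \item There is an algebraic family over a smooth curve with one fiber $C'$ and all other fibers in $Z$.
  \item There is an analytic family over a disc with central fiber $C'$ and all other fibers in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
A curve of a given type is specified by its normalization, its branch points, the $c(b)$-jets of coordinates at these points, and a subalgebra of $\prod_b \CC[t_b]/(t_b^{c(b)})$. These data form a family of finite type \cite[Sections 2 and 4]{BGS}, and fixing the subalgebra gives an isosingularity class. Hence $Z$ is constructible in every smooth chart of finite type of $\UU_g$. So (i) implies (ii) by curve selection, and clearly (ii) implies (iii).

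A family as in (iii) becomes projective after shrinking the disc, since it has sections through all components of $C'$. It is then induced by a holomorphic map to a Hilbert scheme. A limit in the classical topology lies in the Zariski closure, which gives (i).
\end{proof}

\section{Constraints on specialization} \label{sec:necessity}

In this section we show that every family gives a presentation satisfying (D), (R) and (S). We begin by isolating the part of the family near one singular point.

\begin{construction}[Capping] \label{con:capping}
Let $\mathcal{C} \to \Delta$ be a family whose central fiber $C_0$ has type $\Gamma'$. Choose a coordinate $t_i$ at each branch of each singular point, so that the discs $|t_i| \leq 3$ are disjoint in the normalization. The annulus $1/3 < |t_i| < 3$ lies in the smooth locus of $\mathcal{C} \to \Delta$ and has a Stein neighborhood \cite{Siu}, so $t_i$ extends to a holomorphic function near it. After shrinking $\Delta$, the pair $(t_i, \eps)$ identifies an open subset of $\mathcal{C}$ with $\{1/2 < |t_i| < 2\} \times \Delta$. We call this subset a \textbf{collar}.

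The complement of the thinner collars $2/3 < |t_i| < 3/2$ is proper over $\Delta$. Its central fiber is the disjoint union of one compact piece around each singular point and an outer piece. After shrinking $\Delta$, the whole complement splits in the same way, and its outer piece is a differentiably trivial family of bordered surfaces. For a singular point $s$, take the piece containing $s$ together with the adjacent collars, and glue $\{1/2 < |t_i| \leq \infty\} \times \Delta$ to it along each collar. The result is a flat proper family $\mathcal{T}_s \to \Delta$ with sections $p_i = \{t_i = \infty\}$. We put $z_i = 1/t_i$.

The central fiber of $\mathcal{T}_s$ is singular only at $s$, and its normalization is a disjoint union of projective lines with coordinates $t_i$. It is connected and reduced of arithmetic genus $g(s)$, and $\sum p_i$ is ample on it. These properties persist on nearby fibers $T_{s,\eps}$. So the type of $T_{s,\eps}$, with legs $p_i$, is a patch $\Theta_s$ of genus $g(s)$. The curve $C_\eps$ is obtained by gluing the outer piece to the curves $T_{s,\eps}$ with discs around the $p_i$ removed. Therefore
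\[
  \Gamma(C_\eps) \cong \Gamma'[\Theta_s].
\]
\end{construction}

\begin{proposition} \label{prop:necessity}
Let $\mathcal{C} \to \Delta$ be a family whose central fiber has type $\Gamma'$. For all small $\eps$, the type $\Gamma(C_\eps)$ has a presentation over $\Gamma'$ whose patches, decorated by the singular points of $C_\eps$, satisfy \textup{(D)}, \textup{(R)} and \textup{(S)}.
\end{proposition}
\begin{proof}
Fix a singular point $s$ of $C_0$. Choose $\theta$ at $s$ as in Lemma \ref{lem:local_differential}, with all residues $0$. It is holomorphic on the branches with $c_i = 1$, so we may take it to be zero there. On the other branches, choose the coordinates in Construction \ref{con:capping} so that $\theta$ is a nonzero constant times $t_i^{-c_i} dt_i$. Write $T_\eps$ for $T_{s,\eps}$.

\emph{Condition} (S). The conductor ideal of $T_0$, twisted by $A$, is the pushforward of a line bundle of degree $-1$ on each line of the normalization. It has no cohomology, and it has finite colength in $\OO_{T_0}(A)$. Hence $H^1(\OO_{T_0}(A)) = 0$. By semicontinuity $H^1(\OO_{T_\eps}(A)) = 0$, and Lemma \ref{lem:S} gives (S).

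\emph{Condition} (D). The differential $\theta$ extends to a section $\eta_0$ of $\omega_{T_0}$. When $c_i \geq 2$, this section is a nonzero constant times $z_i^{c_i - 2} dz_i$ on the $i$th line. The fibers of $\mathcal{T}_s$ are Cohen--Macaulay, so the relative dualizing sheaf is flat and commutes with base change. Since $h^0(\omega_{T_\eps}) = g(s)$ is constant, $\eta_0$ extends to a holomorphic family of sections $\eta_\eps$. For small $\eps$ and $c_i \geq 2$, the section $\eta_\eps$ has exactly $c_i - 2$ zeros in the disc $|z_i| < 1$.

The residues of $\eta_\eps$ form a flow on $\Theta_s$, so they vanish on bridges. Thus the pole of $\eta_\eps$ at a branch $b$ has order at most $c^*(b)$. If $v$ has a leg with $c_i \geq 2$, then $\eta_\eps$ is not identically zero on $v$. Its divisor on the normalization of $v$ has degree $2g(v) - 2$, and (D) follows.

\emph{Condition} (R). Let $v$ have genus $0$ and lie on no cycle, and let $i \in L(v)$. We may assume that $c_i \geq 2$. All branches at $v$ are bridges, so $\eta_\eps$ has no residues on $v$. Hence $\eta_\eps = dF$ on $v$, where $F$ is a nonconstant rational function of degree at most $\sum_{b \in B(v)} (c(b) - 1)$. On the disc $|z_i| \leq 1$, the function $F - F(p_i)$ is uniformly close to a fixed nonzero multiple of $z_i^{c_i - 1}$. By Rouch\'e's theorem it has $c_i - 1$ zeros there, so $\deg F \geq c_i - 1$.
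\end{proof}

\section{Differentials on curves with prescribed singularities} \label{sec:differentials}

Throughout this section we fix a decorated patch $\Theta$ and positive integers $c_i$ on its legs.

\begin{definition} \label{def:adapted}
An \textbf{adapted triple} $(T, p, \eta)$ consists of a realization of $\Theta$ and a section $\eta \in H^0(\omega_T)$ that vanishes to order exactly $c_i - 2$ at $p_i$ for each $i$ with $c_i \geq 2$.
\end{definition}

We show that (D) and (R) produce an adapted triple, and that (S) then allows us to make $A$ nonspecial.

\subsection{Existence of adapted triples}

We use the following part of \cite[Th\'eor\`emes 1.1 and 1.2]{GT}. The case without poles is due to Masur and Smillie \cite{MasurSmillie}.

\begin{theorem}[Gendron--Tahar] \label{thm:GT}
Let $h \geq 0$, and let $n_j$ and $k_l$ be finite lists of positive integers with $\sum n_j - \sum k_l = 2h - 2$. Let $r = (r_l)$ be complex numbers with sum $0$, such that $r_l \neq 0$ whenever $k_l = 1$. Suppose that one of the following holds:
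\begin{enumerate}[(i)]
  \item $h \geq 1$;
  \item $h = 0$, $r = 0$, and $n_j + 1 \leq \sum_l (k_l - 1)$ for all $j$;
  \item $h = 0$, $r \neq 0$, and some $k_l \geq 2$;
  \item $h = 0$, all $k_l = 1$, and $r$ is not proportional to an integer vector.
\end{enumerate}
Then some smooth curve of genus $h$ carries a meromorphic differential whose zeros have orders $n_j$ and whose poles have orders $k_l$ and residues $r_l$.
\end{theorem}

\begin{proposition} \label{prop:adapted}
If \textup{(D)} and \textup{(R)} hold, then an adapted triple exists.
\end{proposition}
\begin{proof}
Choose a very general flow $r$ on $\Theta$. Then $r_b = 0$ exactly when $b$ is a bridge. We first construct a differential $\eta_v$ on a smooth curve $T_v$ for each component $v$. Put
\[
  d_v = 2g(v) - 2 + \sum_{b \in B(v)} c^*(b).
\]

Suppose that $d_v < 0$. Then $g(v) = 0$ and $\sum c^*(b) \leq 1$. A branch with $c^*(b) = 1$ would lie on a cycle, and this cycle would give a second branch at $v$ with $c^* \geq 1$. So $c^*(b) = 0$ for all $b \in B(v)$. By (D), every leg at $v$ has $c_i = 1$. In this case we take $T_v = \PP^1$ and $\eta_v = 0$.

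Suppose that $d_v \geq 0$. We ask for a nonzero differential with
\begin{itemize}
  \item a pole of order $c^*(b)$ and residue $r_b$ for each $b \in B(v)$ with $c^*(b) > 0$;
  \item a zero of order $c_i - 2$ for each $i \in L(v)$ with $c_i \geq 3$;
  \item $d_v - \sum_{i \in L(v)} (c_i - 2)_+$ further simple zeros.
\end{itemize}
The last number is nonnegative by (D) and the assumption $d_v \geq 0$. If $g(v) \geq 1$, the differential exists by Theorem \ref{thm:GT}(i). For $g(v) = 0$ there are two cases.

If $v$ lies on no cycle, then all residues vanish and all poles have order at least $2$. We apply part (ii). The inequality for the zeros of order $c_i - 2$ is (R). If there is a simple zero, then the pole orders $k_l$ add up to at least $3$, so $\sum (k_l - 1) \geq 2$ as required.

If $v$ lies on a cycle, then some residue is nonzero, so part (iii) applies unless all poles are simple. If there are exactly two poles, both simple, we take a multiple of $dt/t$. If there are three or more, then each lies on a simple cycle, and a simple cycle uses at most two branches at $v$. So the restrictions of flows to $B(v)$ form a space of dimension at least $2$. A very general element of that space is not proportional to an integer vector, and part (iv) applies.

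This locates the points $p_i$ with $c_i \geq 3$ and the branch points with $c^*(b) > 0$. Place the remaining marked points and branch points at general points of the appropriate $T_v$.

It remains to insert the singularities. For a singularity $x$ of $\Theta$, choose $\theta$ on the given germ as in Lemma \ref{lem:local_differential}, with residues $r_b$. If $c^*(b) > 0$, then $\theta$ and $\eta_v$ have the same pole order and residue at $b$. We identify the normalization of this branch with the germ $(T_v, b)$ so that the two differentials agree. If $c^*(b) = 0$, both are holomorphic at $b$ and we use any identification.

These identifications glue $\bigsqcup T_v$ into a connected, compact, reduced analytic curve $T$, which is therefore projective, and which realizes $\Theta$. At each singular point, $\eta = (\eta_v)$ differs from $\theta$ by a holomorphic differential on the normalization. Hence $\eta \in H^0(\omega_T)$, and $(T, p, \eta)$ is adapted.
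\end{proof}

\subsection{Removing speciality by regluing} \label{ssec:regluing}

\begin{construction}[Regluing] \label{con:regluing}
Let $(T, p)$ realize $\Theta$, and let $\eta \in H^0(\omega_T(-A^-))$. Let $q$ be a smooth unmarked point at which $\eta$ does not vanish, and let
\[
  \gamma \in H^0(\omega_T(-A^- + nq))
\]
for some $n \geq 0$. Choose a coordinate $z$ centered at $q$ with $\eta = dz$, on a small disc $|z| < 3\rho$. The residue of $\gamma$ at $q$ is $0$ by the residue theorem. So $\gamma = dG$ on this disc, where $G$ is meromorphic with no pole except at $q$.

For small $\eps$, the function $w = z + \eps G(z)$ embeds a neighborhood of the annulus $\rho \leq |z| \leq 2\rho$ in $\CC$. Use it to glue $T \setminus \{|z| \leq \rho\}$ to the disc in the $w$-plane bounded by the image of $|z| = 2\rho$. This gives a family of realizations $(T_\eps, p)$ of $\Theta$ with $T_0 = T$. The differentials $\eta + \eps\gamma$ outside and $dw$ inside agree on the annulus, so they define
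\[
  \eta_\eps \in H^0(\omega_{T_\eps}(-A^-)).
\]
If $(T, p, \eta)$ is adapted, then so is $(T_\eps, p, \eta_\eps)$ for small $\eps$.
\end{construction}

Call a set of adapted triples \textbf{stable under regluing} if, for each of its members and each choice of $q$ and $\gamma$, it contains $(T_\eps, p, \eta_\eps)$ for all small $\eps$. The set of all adapted triples is an example.

\begin{proposition} \label{prop:nonspecial}
Suppose that \textup{(S)} holds. Every nonempty set $\mathcal{F}$ of adapted triples that is stable under regluing has a member with $H^1(\OO_T(A)) = 0$.
\end{proposition}
\begin{proof}
Let $k$ be the minimum of $h^1(\OO_T(A)) = h^0(\omega_T(-A))$ on $\mathcal{F}$, and suppose that $k > 0$. Choose a member $(T, p, \eta)$ attaining this minimum and a nonzero $\xi \in H^0(\omega_T(-A))$, in such a way that $\xi$ is nonzero on as many components as possible. Let $Y$ be the union of those components. Every germ of a function on $Y$ lifts to $T$, so $\xi$ is a section of $\omega_Y(-A)$.

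\emph{Step 1: a function of least degree.} Let $Y_1$ be a connected component of $Y$. The section $\xi$ shows that $h^1(\OO_{Y_1}(A)) \geq 1$, so $h^0(\OO_{Y_1}(A)) \geq 2$ by Lemma \ref{lem:S}. Hence some section of $\OO_Y(A)$ is a nonconstant function on some component $v$ of $Y$. Fix $v$, and choose
\[
  f \in H^0(\OO_Y(A))
\]
whose restriction to $T_v$ is nonconstant and has the least possible degree.

The function $f$ has a pole on $T_v$, so $v$ has a leg with $c_i \geq 2$. Therefore $\eta$ is not identically zero on $T_v$. The quotient $u = \xi/\eta$ is a nonzero meromorphic function on $T_v$, and it vanishes at each $p_i \in T_v$ with $c_i \geq 2$. Fix a general point $q \in T_v$, and let $H$ be a holomorphic function near $q$ with $dH = u\,df$.

\emph{Step 2: a residue identity.} We claim that
\begin{equation} \label{eq:orthogonal}
  \Res_q H\gamma = 0 \quad \text{for all } n \text{ and all } \gamma \in H^0(\omega_T(-A^- + nq)).
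\end{equation}
Reglue along $\gamma$. By semicontinuity and the minimality of $k$, we have $h^0(\omega_{T_\eps}(-A)) = k$ for small $\eps$. So $\xi$ extends to a holomorphic family of sections $\xi_\eps$ of $\omega_{T_\eps}(-A)$. For small $\eps$, the section $\xi_\eps$ is nonzero on each component on which $\xi$ is nonzero. By our choice of $\xi$, it vanishes on all the others.

Thus $f\xi_\eps$ is a section of $\omega_Y$ over $Y \setminus \{|z| \leq \rho\}$, and by the residue theorem its integral over the circle $|z| = 3\rho/2$ is $0$. On the new disc, write $\xi_\eps = d\Xi_\eps(w)$ with $\Xi_\eps(w)$ holomorphic in $(w, \eps)$. Then $\Xi_0' = u$, and
\[
  \oint f \; d\big( \Xi_\eps(z + \eps G(z)) \big) = 0.
\]
Differentiating at $\eps = 0$ gives $\oint f\, d\dot{\Xi} + \oint f\, d(uG) = 0$, where $\dot{\Xi} = \partial_\eps \Xi_\eps|_{\eps = 0}$. The first integrand is holomorphic inside the circle. Integrating by parts twice, we obtain
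\[
  0 = \Res_q f\, d(uG) = -\Res_q G\, dH = \Res_q H\gamma.
\]

\emph{Step 3: a function of smaller degree.} Consider the exact sequence
\[
  H^0(\OO_T(A^-)) \to H^0(\OO_{nq}) \to H^1(\OO_T(A^- - nq)).
\]
By Serre duality, \eqref{eq:orthogonal} says that the class of $H$ in the middle term maps to $0$. So there is a section $h \in H^0(\OO_T(A^-))$ with $h \equiv H \pmod{z^n}$. The differential $dh - u\,df$ on $T_v$ vanishes to order at least $n - 1$ at $q$, and its poles are bounded independently of $n$. For large $n$ it is therefore zero:
\[
  dh = u\,df \quad \text{on } T_v.
\]
In particular, $h$ is nonconstant on $T_v$. Each pole of $h$ on $T_v$ is a zero of $u$, so $f$ has a pole of strictly larger order there. Hence $h$ has smaller degree than $f$ on $T_v$. But $h|_Y \in H^0(\OO_Y(A))$, which contradicts the choice of $f$.
\end{proof}

\section{Construction of specializations} \label{sec:construction}

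We now turn adapted triples into degenerations and prove Theorems \ref{main:criterion} and \ref{main:nodal}.

\subsection{The graded limit} \label{ssec:graded}

Let $(T, p, \eta)$ be an adapted triple of arithmetic genus $g$ with $m$ marked points, where $g + m \geq 2$. Let $\ell$ be a positive common multiple of the nonzero numbers among the $c_i - 1$. Define weights
\[
  w_i = \begin{cases} \ell/(c_i - 1) & \text{if } c_i \geq 2, \\ \ell + 1 & \text{if } c_i = 1. \end{cases}
\]
For $n \geq 0$, put $D_n = \sum \lfloor n/w_i \rfloor p_i$ and $F_n = H^0(\OO_T(D_n))$, and put $F_{-1} = 0$. Then $D_\ell = A$ and $F_0 = \CC$. The spaces $F_n$ filter the coordinate ring of the affine curve $T^\circ = T \setminus \{p_1, \ldots, p_m\}$.

Choose coordinates $z_i$ at the points $p_i$, and expand $f = \sum_j f_{i,j} z_i^{-j}$. Grade the ring $\tilde{R} = \prod_i \CC[t_i]$ by $\deg t_i = w_i$. The leading term map
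\[
  F_n \to \tilde{R}_n, \qquad f \mapsto \sum_{i \,:\, w_i \mid n} f_{i,\, n/w_i}\, t_i^{n/w_i},
\]
has kernel $F_{n-1}$. These maps identify $R = \bigoplus F_n/F_{n-1}$ with a graded subalgebra of $\tilde{R}$.

\begin{lemma} \label{lem:graded}
The affine curve $\Spec R$ has normalization $\Spec \tilde{R}$. Its only singular point is the origin, which has genus $g$ and $m$ branches. The $i$th branch has conductance at least $c_i$, with equality for all $i$ if $H^1(\OO_T(A)) = 0$.
\end{lemma}
\begin{proof}
If $n \geq 1$ and $H^1(\OO_T(D_{n-1})) = 0$, then $R_n = \tilde{R}_n$. This holds for large $n$. Since also $R_0 = \CC$, the map $\Spec \tilde{R} \to \Spec R$ identifies the $m$ origins and is an isomorphism elsewhere. For large $n$, Riemann--Roch gives
\[
  \dim \tilde{R}/R = (\deg D_n + m) - \dim F_n = g + m - 1 > 0.
\]
So the origin is a singular point of genus $g$, and all its conductances are at least $1$.

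Suppose that $c_i \geq 2$ and $t_i^{c_i - 1} \in R$. Then $t_i^{c_i - 1}$ is the leading term of some $f \in F_\ell$. The section $f\eta$ of $\omega_T$ has a simple pole at $p_i$ and no other pole, contrary to the residue theorem. So the $i$th conductance is at least $c_i$.

If $H^1(\OO_T(A)) = 0$, then $R_n = \tilde{R}_n$ for all $n > \ell$, since $D_{n-1} \geq A$. Thus $t_i^j \in R$ for all $j \geq c_i$, which gives the opposite inequality.
\end{proof}

The Rees algebra $\mathcal{R} = \bigoplus_n F_n \eps^n$ is finitely generated, because $\mathcal{R}/\eps\mathcal{R} = R$ is. Put $X = \Spec \mathcal{R}$. The morphism $\eps : X \to \mathbb{A}^1$ is flat, its fiber over $0$ is $\Spec R$, and all its other fibers are isomorphic to $T^\circ$.

To glue $X$ into a projective family, we describe its ends. Rescale the $z_i$ so that the discs $|z_i| \leq 1$ are disjoint and lie in the smooth locus of $T$, and let $\Delta = \{|\eps| < 1/2\}$. The formula
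\[
  f\eps^n \longmapsto \sum_{j \leq n/w_i} f_{i,j}\, \eps^{\,n - jw_i}\, t_i^{\,j} \qquad (f \in F_n)
\]
defines a holomorphic map
\[
  \Phi_i : \{|t_i| > 1/2\} \times \Delta \to X
\]
over $\Delta$. For $\eps \neq 0$ it is given by $z_i = \eps^{w_i}/t_i$, and for $\eps = 0$ it is the parametrization of the $i$th branch. So the $\Phi_i$ are injective maps to the smooth locus of $X \to \mathbb{A}^1$ with disjoint images. Hence they are open embeddings.

The complement in $X|_\Delta$ of the ends $\{|t_i| > 1\}$ is proper over $\Delta$. Indeed, it is closed, and by the maximum principle each generator of $\mathcal{R}$ is bounded on each fiber by its values on the circles $|t_i| = 1$.

\subsection{The criterion}

\begin{theorem} \label{thm:criterion}
We have $C \spz \Gamma'$ if and only if $\Gamma(C)$ has a presentation over $\Gamma'$ satisfying \textup{(D)}, \textup{(R)} and \textup{(S)}. In that case the normalization of the limit, together with its branch points, may be any pointed smooth curve compatible with $\Gamma'$. Moreover, $\Gamma \spz \Gamma'$ if and only if $C \spz \Gamma'$ for some $C$ of type $\Gamma$.
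\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{lem:closure} and Proposition \ref{prop:necessity}, since the conditions depend only on the isosingularity class of a curve.

Conversely, suppose that we are given such a presentation. By Propositions \ref{prop:adapted} and \ref{prop:nonspecial}, each decorated patch $\Theta_s$ has an adapted triple $(T_s, p, \eta)$ with $H^1(\OO_{T_s}(A)) = 0$. Let $X_s \to \Delta$ be its degeneration from Section \ref{ssec:graded}.

Let $\tilde{C}'$ be any disjoint union of smooth curves with the genera prescribed by $\Gamma'$, carrying distinct points indexed by the branches of $\Gamma'$. Choose coordinates $t_i$ at these points, on disjoint discs $|t_i| \leq 2$. Glue
\[
  \Big( \tilde{C}' \setminus \bigcup_i \{|t_i| \leq 1/2\} \Big) \times \Delta \qquad \text{to} \qquad \bigsqcup_s \Big( X_s \setminus \bigcup_i \{|t_i| \geq 2\} \Big)
\]
along the collars $\{1/2 < |t_i| < 2\} \times \Delta$. The result is flat and proper over $\Delta$. Its central fiber has normalization $\tilde{C}'$, and it has type $\Gamma'$ by Lemma \ref{lem:graded}. Each other fiber has type $\Gamma'[\Theta_s]$ and has the singularities of the curves $T_s$, so it is isosingular to $C$. Lemma \ref{lem:closure} gives $C \spz \Gamma'$.

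Finally, if $\Gamma \spz \Gamma'$, there is a family with central fiber of type $\Gamma'$ and other fibers of type $\Gamma$. By Proposition \ref{prop:necessity} and what we have just proved, a nearby fiber $C$ satisfies $C \spz \Gamma'$. The converse is clear.
\end{proof}

Conditions (D) and (R) alone form a sharp semicontinuity law for conductances, valid for all types.

\begin{corollary}
Suppose that $\UU_\Gamma$ is nonempty. Then $\Gamma$ specializes to some type obtained from $\Gamma'$ by weakly increasing conductances if and only if $\Gamma$ has a presentation over $\Gamma'$ satisfying \textup{(D)} and \textup{(R)}.
\end{corollary}
\begin{proof}
Conditions (D) and (R) are preserved when the $c_i$ decrease, which gives necessity. For sufficiency, repeat the construction above without Proposition \ref{prop:nonspecial}.
\end{proof}

\begin{remark} \label{rem:markings}
Marked points impose no further inequalities. Every point $y \in T^\circ$, singular or not, gives a section $f\eps^n \mapsto f(y)\eps^n$ of $X$ through the origin of the central fiber. On the outer part of the family, sections may be made to collide in any pattern. So for pointed types one only adds the requirement that the presentation carry each marking to its assigned place.
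\end{remark}

\subsection{Equinormalized curves} \label{ssec:equinormalized}

We say that a specialization \textbf{takes place in $\EE_g$} if it is witnessed by a family of equinormalized curves over a smooth curve. We call a presentation a \textbf{collision} if every component of every patch has genus $0$ and exactly one leg.

In a collision, the components of $\Theta_s$ are the branches $i$ of $s$. A collision thus amounts to a genus-preserving bijection $K \to K'$ and surjections $S \to S'$ and $B \to B'$ respecting incidence, subject to two requirements for each $s \in S'$. The delta invariants of the singularities over $s$ add up to $\delta(s)$, and these singularities form a connected graph $\Theta_s$ with the branches of $s$.

\begin{corollary} \label{cor:equinormalized}
There is a specialization $C \spz \Gamma'$ in $\EE_g$ if and only if there is a collision from $\Gamma(C)$ to $\Gamma'$ such that, for each singularity $s$ of $\Gamma'$,
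\begin{enumerate}[(i)]
  \item $c_i \leq \sum_{b \mapsto i} c^*(b)$ for each branch $i$ of $s$ lying on a cycle of $\Theta_s$;
  \item $c_i - 1 \leq \sum_{b \mapsto i} (c(b) - 1)$ for each other branch $i$ of $s$;
  \item $\delta(I) < \sum_{i \in I} c_i$ for each nonempty set $I$ of branches of $s$.
\end{enumerate}
\end{corollary}
\begin{proof}
A family over a smooth curve has a simultaneous normalization if and only if the total delta invariant of its fibers is constant \cite{Teissier, CHL}. So by Lemma \ref{lem:closure}, the specializations in $\EE_g$ are those with $\delta(\Gamma(C)) = \delta(\Gamma')$. By \eqref{eq:delta_drop}, this equality says that the presentation is a collision.

For a collision, (R) is (ii) and (S) is (iii). Condition (D) is the inequality in (i), imposed at all branches with $c_i \geq 2$. At a branch on a cycle, this inequality is automatic when $c_i = 1$. At any other branch with $c_i \geq 2$ it follows from (ii), since some $b \mapsto i$ then has $c(b) \geq 2$.
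\end{proof}

\begin{theorem} \label{thm:nodal}
The stratum $\EE_{\Gamma'}$ is nonempty if and only if every singularity of $\Gamma'$ satisfies \eqref{eq:numerical}. In that case some nodal curve specializes to $\Gamma'$ in $\EE_{g(\Gamma')}$.
\end{theorem}
\begin{proof}
Necessity is Lemma \ref{lem:numerical}. Conversely, let $(g; c_1, \ldots, c_m)$ satisfy \eqref{eq:numerical}. A nodal patch for a collision is a connected graph on the vertices $1, \ldots, m$ with $g + m - 1$ edges, one for each node. Loops and multiple edges are allowed. Every nodal type is the type of a curve. So by Corollary \ref{cor:equinormalized}, it suffices to find such a graph with two properties:
\begin{enumerate}[(a)]
  \item each vertex $i$ with $c_i \geq 2$ carries at least $c_i$ ends of edges that are not bridges;
  \item each nonempty set $I$ of vertices spans fewer than $\sum_{i \in I} c_i$ edges.
\end{enumerate}
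If $g = 0$, any tree will do.

Let $g \geq 1$ and $J = \{ i \mid c_i \geq 2 \}$. Start with a cycle through the vertices of $J$, which is a loop if $\#J = 1$, and join each remaining vertex to it by one edge. This uses $m$ edges.

Next, choose integers $0 \leq o_i \leq c_i - 1$ for $i \in J$, with sum $g - 1$, as follows. If $g - 1 \leq \sum_J (c_i - 2)$, take all $o_i \leq c_i - 2$. Otherwise take all $o_i \geq c_i - 2$, which is possible because $g \leq \sum_J (c_i - 1)$. In both cases $\sum_J (c_i - 2 - o_i)_+ \leq g - 1$, by \eqref{eq:numerical}. So there are integers $h_i \geq (c_i - 2 - o_i)_+$ with sum $g - 1$. Add $g - 1$ directed edges within $J$ so that $o_i$ of them start at $i$ and $h_i$ of them end at $i$.

Property (a) holds because $2 + o_i + h_i \geq c_i$. If $I \supseteq J$, then $I$ spans $\#I + g - 1$ edges, and (b) holds by \eqref{eq:numerical}. Otherwise $I$ spans at most $\#I - 1$ of the first $m$ edges and at most $\sum_{I \cap J} o_i \leq \sum_I (c_i - 1)$ of the others. This gives (b) again.
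\end{proof}

\section{The partial order on Gorenstein types} \label{sec:gorenstein}

In this section we prove Theorem \ref{main:gorenstein}. By \eqref{eq:AK}, every curve of Gorenstein type is Gorenstein.

\subsection{Morphisms of Gorenstein types}

\begin{definition} \label{def:morphism}
A \textbf{morphism} $\Gamma \to \Gamma'$ of Gorenstein types is a presentation of $\Gamma$ over $\Gamma'$ whose patches satisfy (G1), (G2) and (R).
\end{definition}

\begin{theorem} \label{thm:gorenstein}
Let $\Gamma'$ be a Gorenstein type. Then $C \spz \Gamma'$ if and only if $C$ is Gorenstein and there is a morphism $\Gamma(C) \to \Gamma'$.
\end{theorem}
\begin{proof}
Suppose that a presentation satisfies (D) and (R). If $s$ is not a node, then all its $c_i$ are at least $2$ by Lemma \ref{lem:numerical}. So (D) applies to every component of $\Theta_s$. Summing over the components, and using \eqref{eq:AK} at the singularities $x$ of $\Theta_s$, we get
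\begin{align*}
  2g(s) - 2 = \sum_i (c_i - 2) &\leq \sum_v (2g(v) - 2) + \sum_b c^*(b) \\
    &\leq \sum_v (2g(v) - 2) + \sum_x 2\delta(x) = 2g(\Theta_s) - 2.
\end{align*}
The two ends are equal. Hence every $x$ is Gorenstein, $c^* = c$, and (D) is an equality at each component. This gives (G1) and (G2).

If $s$ is a node, then $\Theta_s$ has genus $0$ and two legs. It consists either of one smooth rational component or of two joined at a node. Both patches satisfy (G1).

Conversely, (G1) and (G2) imply (D) when $s$ is not a node, and (D) is vacuous when it is. To check (S), let $T$ be any realization of $\Theta_s$. A section of $\omega_T(-A)$ restricts on $T_v$ to a section of a line bundle of degree
\[
  2g(v) - 2 + \sum_{b \in B(v)} c(b) - \sum_{i \in L(v)} (c_i - 1) = -\#L(v) < 0,
\]
by (G1). So $H^1(\OO_T(A)) = 0$, and (S) holds by Lemma \ref{lem:S}. Now apply Theorem \ref{thm:criterion}.
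\end{proof}

\begin{theorem} \label{thm:order}
Morphisms of Gorenstein types are closed under composition, and $\spz$ is a partial order on isomorphism classes of Gorenstein types.
\end{theorem}
\begin{proof}
Let $\Gamma' = \Gamma''[\Theta_s]$ and $\Gamma = \Gamma'[\Pi_x]$ be morphisms. Substituting the patches $\Pi_x$ into $\Theta_s$, while keeping its legs, gives a patch $\Lambda_s$, and $\Gamma = \Gamma''[\Lambda_s]$. Fix $s$. We use the letter $i$ for legs of $\Theta_s$, the letter $j$ for its branches, and the letter $b$ for branches of the $\Pi_x$. A component $u$ of $\Lambda_s$ is a connected component $N_u$ of the auxiliary graph. The vertices of $N_u$ are components $v$ of $\Theta_s$ and components $w$ of the $\Pi_x$, and its edges are branches $j$.

\emph{Condition} (G1). Add the equations (G1) at all vertices of $N_u$. The conductance of each edge $j$ appears once on each side and cancels, leaving a contribution of $2$. Since
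\[
  2g(u) - 2 = \sum_{y \text{ vertex of } N_u} (2g(y) - 2) + 2\,\#\{\text{edges of } N_u\},
\]
the result is (G1) at $u$.

For the other two conditions, let $Q$ be the graph obtained from $\Theta_s$ by replacing each singularity $x$ by the graph $\Pi_x$, with each edge $j$ attached to the component carrying the leg $j$. Contracting the $\Pi_x$ in $Q$ gives $\Theta_s$, and contracting the $N_u$ gives $\Lambda_s$. Contracting other edges does not change whether a given edge is a bridge.

\emph{Condition} (G2). Suppose that $s$ is not a node and that $b$ is a bridge of $\Lambda_s$ with $c(b) = 1$. Then $b$ is a bridge of $Q$, hence of the patch $\Pi_x$ containing it. So $x$ is a node, and $\Pi_x$ consists of two components joined at a node. The component carrying $b$ meets exactly one other edge $j$ of $Q$, and $j$ has conductance $1$. This edge is also a bridge of $Q$, hence of $\Theta_s$. This contradicts (G2) for $\Theta_s$.

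\emph{Condition} (R). Let $u$ have genus $0$ and lie on no cycle. Then $N_u$ is a tree whose vertices have genus $0$, and every other edge of $Q$ meeting $N_u$ is a bridge. So no cycle of $Q$ meets $N_u$, and (R) applies to each vertex of $N_u$ in its own patch. Let $i$ be a leg at a vertex $v$ of $N_u$, and let $w(j)$ be the other end of an edge $j \in B(v)$. The vertices $w(j)$ are distinct, because $N_u$ is a tree. Therefore
\[
  c_i - 1 \leq \sum_{j \in B(v)} (c(j) - 1) \leq \sum_{j \in B(v)} \ \sum_{b \in B(w(j))} (c(b) - 1) \leq \sum_{b \in B(u)} (c(b) - 1).
\]

Thus morphisms compose, and $\spz$ is transitive by Theorems \ref{thm:criterion} and \ref{thm:gorenstein}. Suppose that there are morphisms in both directions between $\Gamma$ and $\Gamma'$. By \eqref{eq:delta_drop}, both are collisions. They are surjective on singularities and on branches, hence bijective. They then preserve the genera of singularities, and they preserve conductances by (G1). So $\Gamma \cong \Gamma'$.
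\end{proof}

Only finitely many types occur in a family of finite type. So a union of Gorenstein strata is open in $\UU_g$ exactly when, together with each type $\Gamma'$, it contains every type that has a morphism to $\Gamma'$.

\subsection{Failure of transitivity in general}

\begin{proposition} \label{prop:not_transitive}
There are types $\Gamma$, $\Gamma'$, $\Gamma''$ with $\Gamma \spz \Gamma'$ and $\Gamma' \spz \Gamma''$ in $\EE_3$, such that $\Gamma$ does not specialize to $\Gamma''$ even in $\UU_3$.
\end{proposition}
\begin{proof}
Each type has three components, of genera $1$, $0$, $0$, meeting at one singularity of genus $2$ with one branch on each component. The conductances are
\[
  \Gamma : (3,2,2), \qquad \Gamma' : (2,2,2), \qquad \Gamma'' : (1,2,2).
\]
All three types have $\delta = 4$. So any presentation of one over another is a collision, and it matches the first branches because it preserves the genera of components.

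A singularity for $\Gamma$ is the subring
\[
  \CC + \CC(t_1^2 + t_2) + \CC(t_1^2 + t_3) + (t_1^3, t_2^2, t_3^2) \subseteq \textstyle\prod_i \CC\{t_i\}.
\]
Its branches have $\delta \leq 1$ and its pairs of branches have $\delta \leq 2$. So $\Gamma \spz \Gamma'$ by Corollary \ref{cor:equinormalized}. A singularity for $\Gamma'$ is
\[
  \CC + \CC(t_1 + t_2 + t_3) + (t_1^2, t_2^2, t_3^2).
\]
Its branches are smooth and its pairs of branches have $\delta = 2$. So $\Gamma' \spz \Gamma''$.

If $\Gamma \spz \Gamma''$, then (S) with $I = \{1\}$ gives a singularity $R$ of type $(2;3,2,2)$ whose first branch is smooth. Choose $f \in R$ of order $1$ on that branch. Modulo the conductor, $f^2$ is a nonzero multiple of $t_1^2$. Thus $t_1^2 \in R$, which contradicts $c_1 = 3$.
\end{proof}

In particular, a stratum that meets the closure of another need not be contained in it.

\section{Stable limits of singularities of a given type} \label{sec:tails}

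Fix $(g; c_1, \ldots, c_m)$ satisfying \eqref{eq:numerical}, with $g \geq 1$. Consider a family with smooth general fiber whose central fiber has a singularity $x$ of this type. Near $x$, stable reduction consists of a base change and a modification over $x$, and it replaces $x$ by a stable $m$-pointed curve of genus $g$ \cite{Hassett}. This tail depends only on the germ of the family at $x$.

We may therefore compute the tail on a capped family $\mathcal{T}_x$ from Construction \ref{con:capping}, made with any choice of collars. There, each line of the central fiber carries only one attaching point and one marked point, so it is contracted upon stabilization. Hence the tail is the limit of $(T_\eps, p)$ in $\Mbar_{g,m}$.

\begin{theorem} \label{thm:tails}
The union of the sets $\Tails(x)$, over all singularities $x$ of type $(g; c_1, \ldots, c_m)$, is the closure $\overline{W}$ of
\[
  W = \{ (T, p) \in M_{g,m} \mid H^0(\omega_T(-A^-)) \neq 0 \}.
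\]
\end{theorem}
\begin{proof}
\emph{Every tail lies in $\overline{W}$.} Given a smoothing, form $T_\eps$ and $\eta_\eps$ as in the proof of Proposition \ref{prop:necessity}. For $c_i \geq 2$, let $G_{i,\eps}$ be the primitive of $\eta_\eps$ on the cap $|z_i| < 2$ that vanishes at $p_i$. Then $G_{i,0} = \kappa_i z_i^{c_i - 1}$ with $\kappa_i \neq 0$. On a slightly thinner collar, the ratio $G_{i,\eps}/G_{i,0}$ is close to $1$, so
\[
  z_i' = z_i \,\big( G_{i,\eps}/G_{i,0} \big)^{1/(c_i - 1)}
\]
is another collar coordinate. In this coordinate, $\eta_\eps = \kappa_i\, d\big((z_i')^{c_i - 1}\big)$. Cap the family again using the $z_i'$. Then $\eta_\eps$ extends over each new cap with a zero of order $c_i - 2$ at its center. It is nonzero, since some $c_i \geq 2$. So the new general fibers lie in $W$, and the tail lies in $\overline{W}$.

\emph{A dense subset of $W$.} Let $\Theta$ be the patch with one component of genus $g$, no singularities and $m$ legs. It satisfies (S) by \eqref{eq:numerical}. Let $W^\circ \subseteq W$ consist of the pointed curves that underlie an adapted triple with $H^1(\OO_T(A)) = 0$. We claim that $W^\circ$ is dense in $W$.

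Let $(T, p) \in W$, let $\eta$ be a nonzero section of $\omega_T(-A^-)$, and let $V$ be an open neighborhood of $(T,p)$ in $M_{g,m}$. Choose a general point $q$. For large $n$, Riemann--Roch gives a section $\gamma$ of $\omega_T(-A^- + nq)$ whose order at each $p_i$ is exactly $(c_i - 2)_+$. Regluing along $\gamma$ gives an adapted triple for small $\eps \neq 0$. So the set of adapted triples lying over $V$ is nonempty. It is stable under regluing, and Proposition \ref{prop:nonspecial} shows that $V$ meets $W^\circ$.

\emph{Every point of $\overline{W}$ is a tail.} Let $\tilde{R} = \prod \CC[t_i]$. Let $\lambda : \tilde{R} \to \CC$ be the sum of the coefficients of $t_i^{c_i - 1}$ over the indices with $c_i \geq 2$. Let $P$ be the variety of subalgebras $R \subseteq \tilde{R}$ of codimension $g + m - 1$ such that
\[
  (t_1^{c_1}, \ldots, t_m^{c_m}) \subseteq R \subseteq \big( \CC + (t_1, \ldots, t_m) \big) \cap \ker \lambda.
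\]
It is closed in a Grassmannian, hence projective. Every $R \in P$ has type exactly $(g; c_1, \ldots, c_m)$, since $\lambda(t_i^{c_i - 1}) \neq 0$ when $c_i \geq 2$. Completing $\Spec R$ by the points $t_i = \infty$ gives a pointed curve $X_R$, and these curves form a flat family over $P$ \cite[Section 4]{BGS}.

Let $\UU_{g,m}$ be the stack of $m$-pointed curves, and let $\mathcal{Z} \subseteq \UU_{g,m} \times \Mbar_{g,m}$ be the closure of the set of pairs $(T, T)$ with $T$ smooth and its marked points distinct. As in Lemma \ref{lem:closure}, a pair lies in $\mathcal{Z}$ exactly when its two members are limits of a single one-parameter family of smooth pointed curves. So if $(X_R, E) \in \mathcal{Z}$, then $E$ is a tail of the singularity of $X_R$. The set
\[
  \Omega = \{ E \in \Mbar_{g,m} \mid (X_R, E) \in \mathcal{Z} \text{ for some } R \in P \}
\]
is closed, because $P$ is projective. It therefore suffices to show that $W^\circ \subseteq \Omega$.

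Let $(T, p, \eta)$ be adapted with $H^1(\OO_T(A)) = 0$. Choose coordinates with $\eta = z_i^{c_i - 2} dz_i$ whenever $c_i \geq 2$, and form the graded ring $R$ of Section \ref{ssec:graded}. For $f \in F_\ell$, the value of $\lambda$ on the leading term of $f$ is $\sum_i \Res_{p_i} f\eta = 0$. On the other graded pieces, $\lambda$ vanishes for degree reasons. Together with Lemma \ref{lem:graded}, this gives $R \in P$. Adding the sections $t_i = \infty$ to the Rees family gives a family with central fiber $X_R$ and all other fibers isomorphic to $(T, p)$. Hence $(T, p) \in \Omega$.
\end{proof}

The locus $W$ is a finite union of images of strata of holomorphic differentials, so its closure is described explicitly by \cite{BCGGM}. If $\sum (c_i - 2)_+ \leq g - 1$, then $W = M_{g,m}$, and every stable $m$-pointed curve of genus $g$ is the tail of a singularity of the given type.

\section{Some computations in genus two} \label{sec:example}

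We close by applying the rule to the stack $\EE^{2,4}_{2,0}$ of \cite[Section 9]{BGS}, which parametrizes equinormalized Gorenstein curves with $g = \delta = 2$. It has fifteen strata. We keep the numbering used there.

\begin{center}
\begin{tabular}{lll}
\toprule
Type & Genera of components & Singularities \\
\midrule
$\Gamma_1$ & $0$ & two nodes \\
$\Gamma_2$ & $0$ & a node and a cusp \\
$\Gamma_3$ & $0$ & two cusps \\
$\Gamma_4$ & $0$ & a tacnode \\
$\Gamma_5$ & $0$ & a ramphoid cusp \\
$\Gamma_6$, $\Gamma_9$ & $1, 0$ & a separating node; a node, resp.\ cusp, on the first \\
$\Gamma_8$, $\Gamma_{10}$ & $1, 0$ & a separating node; a node, resp.\ cusp, on the second \\
$\Gamma_7$, $\Gamma_{11}$ & $1, 0$ & two nodes, resp.\ a tacnode, joining the two \\
$\Gamma_{12}, \ldots, \Gamma_{15}$ & $2,0,0$ or $1,1,0$ & two separating nodes \\
\bottomrule
\end{tabular}
\end{center}

For a collision of Gorenstein types, the three conditions have a simple meaning. Condition (G1) says that conductances add when branches merge. Condition (G2) says that a node can become part of a worse singularity only if it lies on a cycle of the patch. Given (G1), condition (R) says that two or more branches can merge only at a vertex lying on a cycle.

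A separating node therefore never takes part in a collision. The two branches of a node on one component may merge to form a cusp. Two nodes form a tacnode if their branches merge in pairs along a cycle of length four. On an irreducible curve, all branches may merge to form a ramphoid cusp, provided that the patch has a cycle. This holds for $\Gamma_1$, $\Gamma_2$ and $\Gamma_4$, but not for $\Gamma_3$. Finally, the only way to obtain conductances $(2,2)$ from $\Gamma_2$ or $\Gamma_3$ leaves the two singularities disconnected, so neither type specializes to $\Gamma_4$. The complete list of nontrivial specializations is
\begin{gather*}
  \Gamma_1 \spz \Gamma_2, \Gamma_3, \Gamma_4, \Gamma_5, \qquad \Gamma_2 \spz \Gamma_3, \Gamma_5, \qquad \Gamma_4 \spz \Gamma_5, \\
  \Gamma_6 \spz \Gamma_9, \qquad \Gamma_7 \spz \Gamma_{11}, \qquad \Gamma_8 \spz \Gamma_{10}.
\end{gather*}
The first line agrees with the computations in \cite{BGS}.

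For an example in which $\delta$ changes, take the patch with one rational component, two cusps and two legs. Condition (G1) reads $c_1 + c_2 = 6$, and (R) reads $c_1, c_2 \leq 3$. So this patch can shrink to a singularity of type $(2;3,3)$, but not to one of type $(2;4,2)$. These are the types of $A_5$ and $D_5$. This agrees with the classical fact that $A_5$ deforms to two cusps and $D_5$ does not.

\section*{Index of notation}

\begin{center}
\small
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Defined \\
\midrule
$\Gamma$, $\Gamma(C)$ & Combinatorial type; type of a curve & Def.\ \ref{def:type} \\
$\Gamma \spz \Gamma'$, $C \spz \Gamma'$ & Specialization of a type; of an isosingularity class & Section 1 \\
$\Theta_s$, $\Gamma'[\Theta_s]$ & Patch; substitution & Def.\ \ref{def:patch} \\
$L(v)$, $B(v)$ & Legs and branches at a component of a patch & Section 1 \\
$c_i$, $c(b)$ & Conductances of the limit; of the nearby curve & Section 1 \\
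$c^*(b)$ & $c(b)$, or $0$ for a bridge of conductance $1$ & Section 1 \\
$\delta(I)$ & Total delta invariant of the subcurve indexed by $I$ & Section 1 \\
$\Tails(x)$, $W$ & Stable limits of $x$; locus of curves with a differential & Section 1 \\
$A$, $A^-$ & $\sum (c_i - 1) p_i$ and $\sum (c_i - 2)_+ p_i$ & Eq.\ \eqref{eq:divisors} \\
$\mathcal{T}_s$ & Capped family at a singular point & Constr.\ \ref{con:capping} \\
$(T, p, \eta)$ & Adapted triple & Def.\ \ref{def:adapted} \\
\bottomrule
\end{tabular}
\end{center}

\end{document}
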